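# Rigidity of the Baez–Dolan construction and the hierarchy of opetopic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterating the Baez–Dolan construction gives polynomial monads $\mathfrak Z^n$ whose algebras are sets, monoids, planar operads, combinads, and so on. We determine all morphisms between these monads. For $m\geq 1$, a morphism $\mathfrak Z^m\to\mathfrak Z^n$ amounts to a sign and an opetope of dimension $n-m$, so there is none when $m>n$. We also show that, under a mild hypothesis, an operad or $\infty$-operad can be recovered from the category of operads over it.

It follows that the categories of opetopic algebras are pairwise inequivalent, and we find all the ways in which a category of coloured opetopic algebras is a slice of another. In particular the hierarchy never stabilises, and the "algebraic trompe-l'œil" of Ho Thanh and Leena Subramaniam fails in every dimension above three.

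## 1. Introduction

A monoid composes lists, a planar operad composes planar trees, and a combinad in the sense of Loday [Lod12] composes trees of planar trees. These are the levels $1$, $2$ and $3$ of an infinite sequence of algebraic theories $\mathfrak Z^n$. Some of them can be interpreted in others: the unary operations of a planar operad, for instance, form a monoid in two opposite ways. This article computes all the interpretations $\mathfrak Z^m\to\mathfrak Z^n$. The first values are as follows.

| | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|
| $m=1$ | $\{\pm\}$ | $\{\pm\}$ | $\{\pm\}\times\mathbb N$ | $\{\pm\}\times\{\text{planar trees}\}$ |
| $m=2$ | $\emptyset$ | $\{\pm\}$ | $\{\pm\}$ | $\{\pm\}\times\mathbb N$ |
| $m=3$ | $\emptyset$ | $\emptyset$ | $\{\pm\}$ | $\{\pm\}$ |
| $m=4$ | $\emptyset$ | $\emptyset$ | $\emptyset$ | $\{\pm\}$ |

### 1.1. Context

The plus construction of Baez and Dolan [BD98] turns the operations of an operad into colours, and its composition laws into operations. Starting from the trivial operad, it produces the polynomial monads $\mathfrak Z^n$, whose colours are the $n$-dimensional opetopes [KJBM10]. We write $\mathbb O_n$ for the set of these opetopes, and put $\mathbb O_n=\emptyset$ for $n<0$.

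Ho Thanh and Leena Subramaniam [HL19] define the category $\mathrm{Alg}_{k,n}$ of *$(k,n)$-opetopic algebras*, which are $\mathfrak Z^n$-algebras with $k$ layers of colours. They ask whether these notions really differ as $n$ grows, and they answer that they do not. Their *algebraic trompe-l'œil* [HL19, §5] asserts that replacing each opetope by its underlying planar tree turns any $(k,n)$-algebra into a $(1,3)$-algebra, with no loss of algebraic information.

### 1.2. Contributions

We show that the answer is the opposite one, and we describe exactly how the levels are related.

**Theorem A (Rigidity).** *For $m\geq1$ and $n\geq0$, there is a bijection*
$$\mathrm{Hom}(\mathfrak Z^m,\mathfrak Z^n)\;\cong\;\{\pm\}\times\mathbb O_{n-m}.$$

The plus construction is not a full functor, so one cannot simply cancel it on both sides. We introduce a wider class of *morphisms with parameters*, for which it can be cancelled. The proof shows that allowing parameters adds nothing to the list in Theorem A. It also applies to other Baez–Dolan towers, such as the tower over any nonempty category or planar operad (Corollary 3.3.3).

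To pass from theories to their categories of algebras, we use *étale functors*, that is, equivalences onto a slice. Call an operad *branching* if each of its colours is the colour of two distinct inputs of some operation.

**Theorem B (Reconstruction).** *Let $\mathbf{Op}$ be the category of coloured symmetric operads or the $\infty$-category of $\infty$-operads. If $O$ is branching, then the space of étale functors $\mathbf{Op}/O\to\mathbf{Op}/O'$ is $\mathrm{Map}(O,O')$. In particular, $\mathrm{Aut}(\mathbf{Op}/O)\simeq\mathrm{Aut}(O)$.*

**Theorem C (Hierarchy).**

1. *The categories $\mathrm{Alg}_{k,n}$, for $0\leq k\leq n$, are pairwise inequivalent.*
2. *Let $1\leq k\leq m$ and $1\leq l\leq n$. Then $\mathrm{Alg}_{k,m}$ is equivalent to a slice of $\mathrm{Alg}_{l,n}$ if and only if $k=l$ and $m\leq n$. In that case the groupoid of étale functors is equivalent to the set $\{\pm\}\times\mathbb O_{n-m}$. In particular, $\mathrm{Aut}(\mathrm{Alg}_{k,m})\simeq\mathbb Z/2$.*
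3. *Let $\mathrm{Alg}^\infty_{1,n}$ be the $\infty$-category of $\infty$-operads over $\mathfrak Z^{n-1}$. The space of étale functors $\mathrm{Alg}^\infty_{1,m}\to\mathrm{Alg}^\infty_{1,n}$ is also equivalent to $\{\pm\}\times\mathbb O_{n-m}$.*

Thus each level is a slice of all the higher ones and of none of the lower ones, even up to homotopy. The trompe-l'œil is false for every $n\geq4$, and no other way of assigning planar trees to opetopes repairs it (Proposition 5.1.2).

### 1.3. Outline

Section 2 fixes notation for polynomial monads, opetopes and opetopic algebras. Section 3 proves Theorem A. Section 4, which is independent of Section 3, proves Theorem B. Section 5 combines the two. One proof is deferred to Appendix A.

### 1.4. Related work

Szawiel and Zawadowski [SZ13] show by an example that the plus construction of a planar operad need not be planar. This gives the case $(m,n)=(2,1)$ of Theorem A. The suspension of opetopes [KJBM10, §4] is one of the two morphisms $\mathfrak Z^n\to\mathfrak Z^{n+1}$. The triple delooping theorem of De Leger and Grego [DG23] exhibits a homotopical difference between the third level and the second.

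The autoequivalences of $\infty$-categories were computed by Toën [Toë05]. Those of symmetric and planar operads and $\infty$-operads were computed by Ara, Groth and Gutiérrez [AGG15]. Theorems B and C contain these computations as special cases. From these papers, and from Barwick and Schommer-Pries [BS21], we take the method of restricting a functor to a dense subcategory that it must preserve.

Our results contradict only the reduction of shapes in [HL19, §5.2]. They do not affect the nerve theorem of that paper, or its reduction of colours. They concern linear interpretations, in which each variable is used once. Nonlinear constructions can raise the level: Giraudo [Gir15], for example, builds a planar operad from any monoid.

### 1.5. Preliminary category theory

The following notions apply both to locally presentable categories and to presentable $\infty$-categories.

**Definition 1.5.1 (Étale functor).** A functor $\Phi:\mathcal A\to\mathcal B$ is *étale* if the induced functor $\mathcal A\to\mathcal B/\Phi1$ is an equivalence, where $1$ is the terminal object. We write $\mathrm{Et}(\mathcal A,\mathcal B)$ for the ($\infty$-)groupoid of étale functors.

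An étale functor preserves colimits, and it induces an equivalence $\mathcal A/X\simeq\mathcal B/\Phi X$ for every $X$.

**Definition 1.5.2 (Atom).** A family of morphisms into $X$ *covers* $X$ if there is no proper subobject of $X$ through which they all factor. The object $X$ is an *atom* if every family that covers it has a member admitting a section.

This property depends only on the slice over $X$, so étale functors preserve and reflect atoms. To show that $X$ is an atom, it is enough to find a proper subobject $\partial X$ such that every morphism into $X$ either factors through $\partial X$ or has a section.

## 2. Polynomial monads and opetopes

The material of this section is standard; see [Koc11, KJBM10, HL19].

### 2.1. Trees and substitution

All polynomial monads are finitary, and their morphisms are cartesian and may change colours. Equivalently, polynomial monads form the full subcategory of coloured symmetric operads on those whose symmetric group actions are free [BB17, §6].

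An operation $g$ of a polynomial monad $M$ has one output and a finite set of inputs. We call these the *ports* of $g$. Each port has a colour and a *type*, which is "input" or "output". The identity of a colour $c$ is written $1_c$.

An *$M$-tree* $T$ is a finite rooted tree whose edges are labelled by colours and whose nodes are labelled by operations. The edges adjacent to a node are identified with the ports of its label. We write $\mathsf I_c$ for the *trivial tree*, which has one edge and no node, and $\mathsf Y_g$ for the *corolla*, which has one node.

Every $M$-tree has a composite $\mathsf tT$, whose output corresponds to the root of $T$ and whose inputs correspond to the leaves. We can therefore speak of the edge of $T$ *at a port of a node*, and of the edge of $T$ *at a port of $\mathsf tT$*. We have $\mathsf t\mathsf I_c=1_c$ and $\mathsf t\mathsf Y_g=g$.

If a node $v$ of $T$ is labelled by $\mathsf tS$, the *substitution* $T\mathbin{\square_v}S$ replaces $v$ by $S$. It has the same composite as $T$. When $S$ is trivial, this erases $v$ and identifies its two edges. The edges of $T$ and of $S$ map to edges of $T\mathbin{\square_v}S$, and these maps are compatible with iterated substitution.

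A *refinement* of $T$ is the result of substituting trees for some of its nodes. The induced map on edges preserves colours, the ports of the untouched nodes, and the ports of the composite.

**Notation 2.1.1 (Inserting a unit).** For an edge $e$ of $T$ of colour $c$, let $T^e$ be the tree obtained by inserting on $e$ a new node $u$ labelled $1_c$. Thus $T^e\mathbin{\square_u}\mathsf I_c=T$. In particular, $\mathsf Y_g^a$ is defined for each port $a$ of $g$. We have
$$T^e=T\mathbin{\square_v}\mathsf Y_g^a\quad\text{if $e$ is at the port $a$ of a node $v$ labelled $g$,}\tag{1}$$
$$T^e=\mathsf Y_{\mathsf tT}^a\mathbin{\square_w}T\quad\text{if $e$ is at the port $a$ of $\mathsf tT$,}\tag{2}$$
where $w$ is the node of $\mathsf Y^a_{\mathsf tT}$ other than $u$.

### 2.2. The Baez–Dolan construction

**Definition 2.2.1 (Plus construction).** The colours of the polynomial monad $M^+$ are the operations of $M$, and its operations are the $M$-trees. The inputs of a tree $T$ are its nodes, and its output has colour $\mathsf tT$. Composition is substitution. A morphism $H:M\to N$ induces $H^+:M^+\to N^+$ by relabelling trees.

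The nullary operations of $M^+$ are the trivial trees. Its unary operations are the corollas, and these are its identities.

Write $M^{+r}$ for the $r$-fold iterate. Let $\mathfrak Z^0$ have one colour and one operation, and let $\mathfrak Z^n=(\mathfrak Z^0)^{+n}$. Its set of colours is $\mathbb O_n$ and its set of operations is $\mathbb O_{n+1}$. The monad $\mathfrak Z^1$ is the associative operad, and its operations are the linear trees.

**Lemma 2.2.2.** *For $n\geq1$, the monad $\mathfrak Z^n$ is branching.*

*Proof.* This is clear for $n=1$. Suppose that $M$ is branching, and let $g$ be an operation with output colour $c$. Choose an operation with two inputs of colour $c$, and graft a copy of $g$ on each. The resulting tree has two nodes labelled $g$, so $M^+$ is branching. ∎

### 2.3. Opetopic algebras

The category $\mathbb O$ of opetopes is defined by generators and relations [HL19, §3.3]. There is one generator into $\omega\in\mathbb O_n$ for each port of $\omega$, seen as an operation of $\mathfrak Z^{n-1}$. Its domain is the colour of that port.

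If $n\geq2$, then $\omega$ is a tree. A composite of two generators into $\omega$ is a port of a node of $\omega$ or a port of $\mathsf t\omega$, so it names an edge of $\omega$. The relations identify two such composites exactly when they name the same edge. We write $\mathbb O_{i,j}$ for the full subcategory on the dimensions from $i$ to $j$.

A presheaf $X$ on $\mathbb O_{n-1,n}$ is the same as a polynomial functor over $\mathfrak Z^{n-1}$. Its colours are the $(n-1)$-cells and its operations are the $n$-cells. The monad of [HL19, §4.3] replaces the $n$-cells of a presheaf by trees of $n$-cells and keeps the lower cells. Its algebras therefore have the following description (compare [HL19, §5.1]).

**Definition 2.3.1 (Opetopic algebra).** Let $1\leq k\leq n$. An object of $\mathrm{Alg}_{k,n}$ is a presheaf $X$ on $\mathbb O_{n-k,n}$, with a structure of polynomial monad on its two top dimensions, such that the shape map to $\mathfrak Z^{n-1}$ is a morphism of monads. We let $\mathrm{Alg}_{0,n}$ be the category of algebras of $\mathfrak Z^n$.

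An operad that maps to a polynomial monad is itself a polynomial monad. Hence $\mathrm{Alg}_{1,n}$ is the category of operads over $\mathfrak Z^{n-1}$. The truncation $\tau:\mathrm{Alg}_{k,n}\to\mathrm{Alg}_{1,n}$ has a fully faithful right adjoint $\iota$, which adds exactly one cell of each shape of dimension less than $n-1$.

## 3. Rigidity of the Baez–Dolan construction

### 3.1. Morphisms with parameters

**Example 3.1.1.** Let $M$ be free on one operation $g$ whose ports have distinct colours. Let $N$ be defined in the same way from an operation $h$ with one more input. Replacing $g$ by $h$ in every tree defines a morphism $M^+\to N^+$, which does not come from a morphism $M\to N$.

To undo one plus construction, we must therefore allow an operation to acquire extra inputs. To undo several, we must also allow operations to be plugged into these extra inputs when we compose.

**Definition 3.1.2 (Morphism with parameters).** A *morphism with parameters* $G:M\rightsquigarrow N$ consists of the following data.

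* A map $c\mapsto Gc$ on colours.
* For each operation $g$, an operation $Gg$ and an injection of the ports of $g$ into those of $Gg$, which preserves types and is compatible with colours. The remaining inputs of $Gg$ are the *parameters* of $g$.

Relabelling an $M$-tree $T$ then gives an $N$-tree $G[T]$. Besides the leaves of $T$, it has a *parameter leaf* for each parameter of each node. The last piece of data is:

* For each $T$ and each parameter leaf $x$ of $G[T]$, an operation $E_T(x)$ of $N$ whose output has the colour of $x$.

These data must satisfy three conditions.

**(Comp)** Grafting every $E_T(x)$ on $G[T]$ gives a tree with composite $G(\mathsf tT)$. In this tree, each leaf of $T$ is at the image of the corresponding input of $\mathsf tT$. Consequently, the parameters of $\mathsf tT$ are the inputs of the operations $E_T(x)$.

**(Unit)** If $T$ is a corolla, then every $E_T(x)$ is an identity.

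**(Assoc)** Let $T=T'\mathbin{\square_v}S$. If $x$ belongs to a node outside $S$, then $E_T(x)=E_{T'}(x)$. If $x$ belongs to a node of $S$, then $E_T(x)$ is obtained from $E_S(x)$ by composing with $E_{T'}(y)$ at each of its inputs $y$.

Morphisms are the special case in which no operation has a parameter. A morphism with parameters, followed by a morphism, is again a morphism with parameters.

**Remark 3.1.3.** Applied to $\mathsf I_c$, (Comp) shows that $G1_c=1_{Gc}$. So identities have no parameters. Applied with $S$ trivial, (Assoc) then shows that (Unit) also holds for a corolla with an identity node inserted on one edge.

### 3.2. Descent

In this subsection we fix polynomial monads $K$ and $L$, and a morphism with parameters
$$G:K^+\rightsquigarrow L^+.$$
The letters $A,B$ denote $K$-trees, which are operations of $K^+$. The letters $S,T$ denote $K^+$-trees.

An operation $g$ of $K$ is a colour of $K^+$. We write $Hg$ for its image, which is an operation of $L$. For a $K$-tree $A$, the $L$-tree $GA$ has composite $H(\mathsf tA)$. Each node of $A$ labelled $g$ gives a node of $GA$ labelled $Hg$, which we call *marked* and denote by the same letter. The other nodes of $GA$ are the parameters of $A$, and we call them *spare*. At this stage we know nothing about how the nodes of $GA$ are connected.

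For a $K^+$-tree $T$, condition (Comp) says that $G(\mathsf tT)$ is the refinement of the $L$-tree $\mathsf tG[T]$ obtained by substituting $E_T(x)$ for each spare node $x$. Let
$$r_T:\{\text{edges of }\mathsf tG[T]\}\longrightarrow\{\text{edges of }G(\mathsf tT)\}$$
be the induced map. Condition (Assoc) gives the following rule.

$(\ast)$ *If $T=T'\mathbin{\square_v}S$, then $r_T$ is computed in two steps. First refine the spare nodes that come from $S$ by the trees $E_S(x)$, which turns $\mathsf tG[T]$ into $\mathsf tG[T']$. Then apply $r_{T'}$.*

We refer to this as *contracting $S$*.

**Lemma 3.2.1.** *For each colour $c$ of $K$, the tree $G\mathsf I_c$ is trivial.*

*Proof.* It has no marked node. Suppose that it has a spare node. Let $D$ be the linear $K$-tree with two nodes $u,u'$ labelled $1_c$. Let $T$ be the $K^+$-tree with root node $D$, and with a copy of $\mathsf I_c$ on each of the inputs $u,u'$. Let $x$ be a parameter leaf of the copy on $u$.

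Let $S$ consist of $D$ and the copy on $u$. Its composite is a corolla, which is an identity of $K^+$ and so has no parameters. By (Comp), $E_S(x)$ is nullary. By (Assoc), $E_T(x)$ is nullary too.

Now contract instead $D$ and the copy on $u'$. The resulting tree $T'$ consists of an identity node and the copy on $u$. By (Assoc) and Remark 3.1.3, $E_T(x)=E_{T'}(x)$ is an identity, which is unary. This is a contradiction. ∎

Write $G\mathsf I_c=\mathsf I_{Hc}$. Taking composites gives $H1_c=1_{Hc}$. We can now locate an edge of $A$ inside $GA$, by inserting a unit on it and seeing where that unit is erased.

**Definition 3.2.2 (Images of edges and ports).** Let $e$ be an edge of $A$ of colour $c$. Let $T_e$ be the $K^+$-tree with root node $A^e$, and with $\mathsf I_c$ on the input $u$. Its composite is $A$. The unique edge of $G\mathsf I_c$ gives an edge of $\mathsf tG[T_e]$. We let $\hat e$ be its image under $r_{T_e}$, which is an edge of $GA$ of colour $Hc$.

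If $A=\mathsf Y_g$, then $GA=\mathsf Y_{Hg}$, and the edges of these corollas are their ports. So each port $a$ of $g$ gives a port $Ha:=\hat a$ of $Hg$.

**Lemma 3.2.3 (Incidence).** *Let $e$ be an edge of $A$.*

1. *If $e$ is at the port $a$ of a node $v$, then $\hat e$ is at the port $Ha$ of the marked node $v$ of $GA$.*
2. *If $e$ is at the port $a$ of $\mathsf tA$, then $\hat e$ is at the port $Ha$ of $\mathsf tGA$.*

*Proof.* (1) Let $g$ be the label of $v$. Let $T$ be the $K^+$-tree with three nodes: $A$ at the root, $\mathsf Y_g^a$ on its input $v$, and $\mathsf I_c$ on the input $u$ of $\mathsf Y_g^a$. Let $z$ be the edge of $\mathsf tG[T]$ that comes from $G\mathsf I_c$. We compute $r_T(z)$ in two ways, using $(\ast)$.

Contracting $A$ and $\mathsf Y^a_g$ gives $T_e$, by equation (1). The first step sends $z$ to the edge of $\mathsf tG[T_e]$ that comes from $G\mathsf I_c$. Hence $r_T(z)=\hat e$.

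Now contract the subtree $S$ formed by $\mathsf Y_g^a$ and $\mathsf I_c$. This is the tree used to define $Ha$, and $\mathsf tG[T]=GA\mathbin{\square_v}\mathsf tG[S]$. The first step refines $\mathsf tG[S]$ to the corolla $\mathsf Y_{Hg}$, and sends $z$ to the edge of $GA$ at the port $Ha$ of $v$. The contracted tree consists of $A$ and an identity node, so the second step is the identity by Remark 3.1.3.

(2) Let $T$ have root node $\mathsf Y^a_{\mathsf tA}$, with $A$ on the input $w$ and $\mathsf I_c$ on the input $u$. Define $z$ as before. Contracting the root node and $A$ gives $T_e$, by equation (2). So again $r_T(z)=\hat e$.

Now contract the subtree $S$ formed by the root node and $\mathsf I_c$. Here $\mathsf tG[T]=\mathsf tG[S]\mathbin{\square_w}GA$. The first step refines $\mathsf tG[S]$ to the corolla on $w$, and sends $z$ to its port $Ha$. Once $GA$ is substituted for $w$, this is the edge at the port $Ha$ of $\mathsf tGA$. The second step is again the identity. ∎

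**Lemma 3.2.4.** *For each operation $g$, the map $a\mapsto Ha$ is injective.*

*Proof.* Let $a\neq b$ be ports of $g$, and let $A$ be $\mathsf Y_g$ with a unit inserted on each of them. By Lemma 3.2.3, the edge of $GA$ at the port $Ha$ of the node $g$ is adjacent to the first unit. Likewise, the edge at $Hb$ is adjacent to the second unit. No edge is adjacent to three nodes, so $Ha\neq Hb$. ∎

In particular, $H$ is a bijection from the two ports of $1_c$ to the two ports of $1_{Hc}$. Call the colour $c$ *reversed* if this bijection exchanges input and output.

**Lemma 3.2.5.** *A port $a$ and its image $Ha$ have different types if and only if the colour of $a$ is reversed. If $K$ is branching, then no colour is reversed.*

*Proof.* The inner edge of $\mathsf Y_g^a$ joins $a$ to a port $a'$ of the unit. By Lemma 3.2.3, its image is an inner edge joining $Ha$ to $Ha'$. The two ports of an inner edge have opposite types. So $H$ changes the type of $a$ exactly when it changes the type of $a'$.

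If two inputs of $g$ had a reversed colour, both would be sent to the output of $Hg$. This contradicts Lemma 3.2.4. ∎

**Proposition 3.2.6 (Descent).** *If $K$ is branching, then $H$ extends to a morphism with parameters $K\rightsquigarrow L$. If $H$ has no parameters, then neither does $G$, and $G=H^+$.*

*Proof.* By Lemmas 3.2.4 and 3.2.5, $H$ is injective on ports and preserves their types. So $H[A]$ is defined.

By Lemma 3.2.3, the marked nodes of $GA$ are connected exactly as in $H[A]$. By the same lemma, the root of $A$ goes to the root of $GA$, and the leaves of $A$ go to leaves of $GA$. Hence $GA$ is obtained from $H[A]$ by grafting an $L$-tree $R_A(x)$ on each parameter leaf $x$. The nodes of these trees are the spare nodes of $GA$. When $A$ is trivial, the same description holds by Lemma 3.2.1. Put
$$E'_A(x)=\mathsf tR_A(x).$$

Condition (Comp) for $E'$ follows from $\mathsf tGA=H(\mathsf tA)$ and Lemma 3.2.3(2). Condition (Unit) follows from $G\mathsf Y_g=\mathsf Y_{Hg}$.

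For (Assoc), let $A=A'\mathbin{\square_v}B$, and consider the tree lying above a parameter leaf $x$ in $GA'\mathbin{\square_v}GB$. If $x$ belongs to a node outside $B$, this tree is $R_{A'}(x)$. Otherwise it is $R_B(x)$, with $R_{A'}(y)$ grafted on each of its leaves $y$. By (Comp) for $G$, the tree $GA$ is a refinement of $GA'\mathbin{\square_v}GB$ that touches only spare nodes. So $R_A(x)$ is a refinement of the tree just described, and has the same composite. This proves (Assoc).

Finally, if $H$ has no parameters, there is nothing to graft, and $GA=H[A]$ for all $A$. ∎

### 3.3. The rigidity theorem

Let $\phi$ be a colour of a polynomial monad $N$. There are two morphisms
$$\sigma^1_{+,\phi},\ \sigma^1_{-,\phi}:\mathfrak Z^1\longrightarrow N^+.$$
Both send the linear tree with $r$ nodes to the chain of $r$ nodes labelled $1_\phi$. The first keeps the order of the nodes and the second reverses it. Put $\sigma^{m+1}_{\pm,\phi}=(\sigma^m_{\pm,\phi})^+$.

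**Proposition 3.3.1.** *For $m\geq1$, every morphism with parameters $\mathfrak Z^m\rightsquigarrow N^{+m}$ equals $\sigma^m_{\varepsilon,\phi}$ for a unique sign $\varepsilon$ and a unique colour $\phi$ of $N$.*

*Proof.* For $m=1$, apply §3.2 with $K=\mathfrak Z^0$ and $L=N$. Let $\phi$ be the image of the unique colour of $K$. Let $A$ be a linear tree with at least one node. The marked nodes of $GA$ are labelled $1_\phi$. By Lemmas 3.2.3 and 3.2.4, each of their ports either leads to another marked node, or is the root or a leaf. Since $GA$ is connected, it has no spare node.

So $GA$ is a chain. By Lemma 3.2.5, its order is opposite to that of $A$ if the colour of $K$ is reversed, and is the same otherwise. Together with Lemma 3.2.1, this gives $G=\sigma^1_{\varepsilon,\phi}$. The pair $(\varepsilon,\phi)$ can be read from the image of the binary operation.

Now let $G:\mathfrak Z^{m+1}\rightsquigarrow N^{+(m+1)}$. By Lemma 2.2.2 and Proposition 3.2.6, it descends to $H:\mathfrak Z^m\rightsquigarrow N^{+m}$. By induction $H=\sigma^m_{\varepsilon,\phi}$, which has no parameters. So $G=H^+=\sigma^{m+1}_{\varepsilon,\phi}$. Uniqueness follows because descent applied to $H^+$ returns $H$. ∎

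**Theorem 3.3.2 (Rigidity).** *Let $m\geq1$ and $n\geq0$. Every morphism with parameters $\mathfrak Z^m\rightsquigarrow\mathfrak Z^n$ is a morphism, and $(\varepsilon,\phi)\mapsto\sigma^m_{\varepsilon,\phi}$ is a bijection*
$$\{\pm\}\times\mathbb O_{n-m}\;\cong\;\mathrm{Hom}(\mathfrak Z^m,\mathfrak Z^n).$$

*Proof.* If $m\leq n$, apply Proposition 3.3.1 with $N=\mathfrak Z^{n-m}$. If $m>n$, then $n$ applications of Proposition 3.2.6 turn a morphism with parameters $\mathfrak Z^m\rightsquigarrow\mathfrak Z^n$ into one of the form $\mathfrak Z^{m-n}\rightsquigarrow\mathfrak Z^0$. This is impossible, since $\mathfrak Z^{m-n}$ has a binary operation and the only operation of $\mathfrak Z^0$ is unary. ∎

**Corollary 3.3.3 (Other towers).** *Let $N$ be a polynomial monad with at least one colour. Suppose that its operations have bounded arity, or that it admits a morphism to some $\mathfrak Z^n$. Then there is no morphism $N^{+(r+1)}\to N^{+r}$, for any $r\geq0$.*

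*Proof.* Suppose that there is one. Applying the plus construction repeatedly and composing gives a morphism $N^{+(r+j)}\to N^{+r}$ for every $j\geq1$. A colour of $N$ gives a morphism $\mathfrak Z^{r+j}\to N^{+(r+j)}$. Descending the composite $r$ times, we obtain $\mathfrak Z^j\rightsquigarrow N$ for every $j\geq 1$.

The arities of $\mathfrak Z^1$ are unbounded, which rules out the first hypothesis. The second is ruled out by Theorem 3.3.2 with $j>n$. ∎

Some hypothesis on $N$ is needed, because the monad of stable opetopes is a fixed point of the plus construction [KJBM10, §4].

## 4. Recovering an operad from its slice

### 4.1. Atoms among operads

In this section $\mathbf{Op}$ denotes either the category of small coloured symmetric operads, or the $\infty$-category of $\infty$-operads, modelled by complete dendroidal Segal spaces. Let $\Omega$ be the category of trees of Moerdijk and Weiss, and let $\eta$ be its trivial tree. A morphism of $\Omega$ is determined by its effect on edges. We use the following facts [MW07, CM13, AGG15].

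* **(O1)** $\mathbf{Op}$ is a reflective subcategory of the presheaves of sets, respectively of spaces, on $\Omega$. It contains the representables.
* **(O2)** Every tree is the colimit in $\mathbf{Op}$ of its corollas, glued along its edges.
* **(O3)** The ordinary operads whose only invertible unary operations are identities form a full subcategory of both versions of $\mathbf{Op}$.

By (O1), $\mathbf{Op}/O$ is reflective in the presheaves on $\Omega/O$. Hence restriction to $\Omega/O$ is fully faithful on colimit-preserving functors out of $\mathbf{Op}/O$. In the definition of a branching $\infty$-operad, colours are taken up to equivalence.

**Lemma 4.1.1.** *The atoms of $\mathbf{Op}$ are $\eta$ and the corollas. Among them, only $\eta$ has exactly two subobjects.*

*Proof.* Every morphism from a nonempty operad to $\eta$ has a section, so $\eta$ is an atom. For a corolla $C$, let $\partial C$ consist of its colours and their identities. A morphism $Q\to C$ that does not factor through $\partial C$ sends some operation of $Q$ to the generator of $C$. This operation provides a section, so $C$ is an atom.

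Conversely, by (O1) and (O2), every operad is covered by the morphisms into it from $\eta$ and from corollas. So an atom is a retract of $\eta$ or of a corolla. The only non-identity idempotents of these trees are the two constant maps of the unary corolla, and both split through $\eta$. The last assertion is clear. ∎

### 4.2. The reconstruction theorem

Let $V:\mathbf{Op}/O\to\mathbf{Op}$ be the forgetful functor, and let $\Phi:\mathbf{Op}/O\to\mathbf{Op}$ be any étale functor. Call $X\in\mathbf{Op}/O$ an edge, a corolla or a tree if $VX$ is $\eta$, a corolla or a tree.

By Lemma 4.1.1, $\Phi$ preserves and reflects edges and corollas. For $Y\in\mathbf{Op}$, the full subcategory of $\mathbf{Op}/Y$ on the edges is the space $\mathrm{Map}(\eta,Y)$. So $\Phi$ induces an equivalence
$$\theta:\mathrm{Map}(\eta,VX)\simeq\mathrm{Map}(\eta,\Phi X),$$
natural in $X$. When $X$ is a corolla, $\theta$ is a bijection of ports. We say that $\Phi$ is *oriented* if this bijection always preserves the output.

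**Lemma 4.2.1.** *If $O$ is branching, then $\Phi$ is oriented.*

*Proof.* Let $a$ and $a'$ be inputs of corollas $X$ and $X'$ over $O$, with equivalent colours. We claim that $\theta a$ and $\theta a'$ have the same type.

Let $P$ be the pushout that glues $X$ to $X'$ along these two inputs, and let $e$ be the shared edge. Suppose that the types differ. Then by (O2), $\Phi P$ is a tree with two nodes and inner edge $e$. Its composite is an operation whose ports are all the edges other than $e$. Since $\Phi$ is étale, $P$ has such an operation as well.

Now let $Q$ be the ordinary operad generated by two corollas that share the input $e$ and have no other identification of colours. By (O3), there is a morphism $VP\to Q$, which is the evident bijection on colours. The two generators of $Q$ cannot be composed. So an operation of $Q$ either involves $e$ or is an identity. But $Q$ has at least two colours other than $e$, namely the two outputs. Hence no operation of $Q$ has the required ports, and the claim follows.

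Given a colour $c$, choose a corolla $X$ with distinct inputs $a,a'$ of colour $c$. Apply the claim to two copies of $X$. Then $\theta a$ and $\theta a'$ are distinct ports of the same type, so both are inputs. By the claim again, every input of colour $c$, in any corolla, is sent to an input. So $\theta$ preserves inputs. Being bijective, it also preserves outputs. ∎

**Lemma 4.2.2.** *For any $O$, the space of oriented étale functors $\mathbf{Op}/O\to\mathbf{Op}$ is contractible.*

*Proof.* Let $\Phi$ be oriented. For a corolla $X$, the bijection $\theta$ comes from a unique isomorphism $VX\cong\Phi X$. Both functors preserve colimits, so by (O2) the same is true for every tree $X$.

Thus $V$ and $\Phi$ restrict to functors from $\Omega/O$ to the ordinary category $\Omega$. Naturality of our isomorphisms is then a condition that can be checked on edges, where it holds because $\theta$ is natural. A natural automorphism of the restriction of $V$ is the identity on $\eta$. It therefore fixes all edges, and is the identity.

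Since restriction to $\Omega/O$ is fully faithful on colimit-preserving functors, $\Phi$ is equivalent to $V$, and $V$ has a contractible space of automorphisms. ∎

**Theorem 4.2.3 (Reconstruction).** *Let $O,O'\in\mathbf{Op}$.*

1. *If $O$ is branching, then postcomposition gives an equivalence $\mathrm{Map}(O,O')\simeq\mathrm{Et}(\mathbf{Op}/O,\mathbf{Op}/O')$.*
2. *There is an equivalence $\{\pm\}\times\mathrm{Map}(\eta,O')\simeq\mathrm{Et}(\mathbf{Op}/\eta,\mathbf{Op}/O')$.*

*Proof.* An étale functor into $\mathbf{Op}/O'$ is the same as an étale functor $\Phi$ into $\mathbf{Op}$, together with a morphism $\Phi1\to O'$. Since $V1=O$, part (1) follows from Lemmas 4.2.1 and 4.2.2.

For part (2), recall that $\mathbf{Op}/\eta$ consists of categories, respectively $\infty$-categories. Its only corolla is the arrow, whose two ports are exchanged by passing to the opposite category. So exactly one of $\Phi$ and $\Phi\circ(-)^{\mathrm{op}}$ is oriented, and Lemma 4.2.2 applies. ∎

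## 5. The hierarchy of opetopic algebras

### 5.1. One layer of colours

**Proposition 5.1.1.** *For $m,n\geq1$, both $\mathrm{Et}(\mathrm{Alg}_{1,m},\mathrm{Alg}_{1,n})$ and $\mathrm{Et}(\mathrm{Alg}^\infty_{1,m},\mathrm{Alg}^\infty_{1,n})$ are equivalent to the set $\{\pm\}\times\mathbb O_{n-m}$.*

*Proof.* We are computing the étale functors $\mathbf{Op}/\mathfrak Z^{m-1}\to\mathbf{Op}/\mathfrak Z^{n-1}$. The unary operations of the monads $\mathfrak Z^j$ are identities, so (O3) applies to them. For $m\geq2$, combine Theorem 4.2.3(1), Lemma 2.2.2 and Theorem 3.3.2. For $m=1$ we have $\mathfrak Z^0=\eta$, and we use Theorem 4.2.3(2). ∎

We now turn to the trompe-l'œil. Let $F:\mathfrak Z^{m-1}\to\mathfrak Z^{n-1}$ be a morphism of the underlying polynomial *functors*. It maps $(m-1)$-opetopes to $(n-1)$-opetopes and $m$-opetopes to $n$-opetopes, compatibly with targets and bijectively on sources. It turns a presheaf $X$ on $\mathbb O_{m-1,m}$ into a presheaf $F_!X$ on $\mathbb O_{n-1,n}$, with the same cells and new shapes.

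The functor $(-)_\dagger$ of [HL19, §5.2] is of this form, with $n=3$. The trompe-l'œil asserts in particular that it lifts to a functor $\mathrm{Alg}_{k,m}\to\mathrm{Alg}_{1,3}$.

**Proposition 5.1.2 (Failure of the trompe-l'œil).** *Let $m>n\geq1$ and $1\leq k\leq m$. For every $F$ as above, there is an algebra $X\in\mathrm{Alg}_{k,m}$ such that $F_!\tau X$ has no structure of $(1,n)$-opetopic algebra.*

*Proof.* Using $\iota$, we may assume that $k=1$. For a $\mathfrak Z^{m-1}$-tree $T$, let $X_T$ be the free operad on $T$. Its colours are the edges of $T$ and its operations are the subtrees of $T$.

Suppose that $F_!X_T$ has an algebra structure. The nodes of $T$ form a tree of operations in it. The composite of this tree has the root of $T$ as its output and the leaves of $T$ as its inputs. The only such subtree is $T$ itself. The leaves are distinct colours, so their identification with the inputs of the composite is also forced.

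Taking shapes, we get $\mathsf tF[T]=F(\mathsf tT)$, compatibly with leaves. If this held for every $T$, then $F$ would be a morphism of monads $\mathfrak Z^{m-1}\to\mathfrak Z^{n-1}$. This contradicts Theorem 3.3.2. ∎

**Example 5.1.3.** The functor $(-)_\dagger$ makes the tree of an opetope planar by ordering sources lexicographically. Here is how it fails for $m=4$.

Let $\psi$ be the planar tree with a binary root $a$, and a unary node $b$ on its first input. Let $\chi$ be the planar tree with a binary root $a_1$, and a unary node $a_2$ on its second input. Let $\omega$ be the $4$-opetope obtained by grafting $\mathsf Y_\chi$ on the input $a$ of $\mathsf Y_\psi$.

The leaves of $\omega_\dagger$ come in the order $a_1,a_2,b$. The nodes of $\mathsf t\omega=\psi\mathbin{\square_a}\chi$ come in the order $a_1,b,a_2$. Now let $\omega'$ be $\mathsf Y_{\mathsf t\omega}$ with one further node grafted on the input $b$, and substitute at the root. In $(\omega'\mathbin{\square}\omega)_\dagger$, the further node sits on the third leaf of $\omega_\dagger$. In $\omega'_\dagger\mathbin{\square}\omega_\dagger$, it sits on the second. So $(-)_\dagger$ does not commute with substitution, as the argument of [HL19, §5.2] requires.

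### 5.2. Several layers of colours

Let $\varepsilon$ be a sign and let $\phi\in\mathbb O_d$. We define a functor $F_{\varepsilon,\phi}:\mathbb O\to\mathbb O_{\geq d}$ that raises dimension by $d$.

* The point goes to $\phi$.
* The arrow goes to $1_\phi$, with its two ports exchanged if $\varepsilon=-$.
* For $j\geq1$, the opetopes of dimension $j+1$ and their ports are mapped by $\sigma^j_{\varepsilon,\phi}$.

For $\dim\omega\geq2$, this gives a bijection between the edges of $\omega$ and those of its image, compatible with the ports that name them. When $\dim\omega=2$ and $\varepsilon=-$, the bijection is the reversal of a chain. In all other cases it is a relabelling of trees. So $F_{\varepsilon,\phi}$ is bijective on the generators and on the relations at each object. It is therefore a well-defined functor and a discrete fibration.

Let $2\leq k\leq m$ and $n=m+d$. Changing shapes along $F_{\varepsilon,\phi}$ identifies the presheaves on $\mathbb O_{m-k,m}$ with a slice of the presheaves on $\mathbb O_{n-k,n}$. In the two top dimensions, this is composition with the morphism of monads $\sigma^{m-1}_{\varepsilon,\phi}$. By Definition 2.3.1, we obtain an étale functor
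$$\Phi_{\varepsilon,\phi}:\mathrm{Alg}_{k,m}\longrightarrow\mathrm{Alg}_{k,n}.$$

To show that there are no others, let $C_\omega\in\mathrm{Alg}_{k,n}$ be the free algebra on one cell of shape $\omega$. Its cells are the morphisms into $\omega$ in $\mathbb O_{n-k,n}$, together with one identity for each $(n-1)$-cell. Indeed, if $\dim\omega=n$, the ports of the generator are distinct cells, so it cannot be composed with itself.

**Lemma 5.2.1.** *For $k\geq1$, the atoms of $\mathrm{Alg}_{k,n}$ are the $C_\omega$, and they have no non-trivial automorphisms. Moreover:*

1. *$\dim\omega=n-1$ if and only if $C_\omega$ receives a non-invertible split epimorphism from an atom;*
2. *$\dim\omega=n$ if and only if $C_\omega$ receives a non-invertible morphism from an atom of dimension $n-1$;*
3. *if $\dim\omega<n$, then $\dim\omega-(n-k)$ is the greatest length of a chain of non-invertible morphisms that ends at $C_\omega$ and consists of atoms of dimension less than $n$.*

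*Proof.* Let $\partial C_\omega$ be obtained by removing the generator, and also its identity if $\dim\omega=n-1$. This is a proper subalgebra. A morphism into $C_\omega$ that does not factor through it hits the generator, and so has a section. Hence $C_\omega$ is an atom.

Conversely, every algebra is covered by its cells, so every atom is a retract of some $C_\omega$. An endomorphism of $C_\omega$ is either the identity, or sends the generator to the identity of an $(n-1)$-cell of some shape $\psi$. In the second case it splits through $C_\psi$. This proves the first assertion.

A morphism between atoms either comes from $\mathbb O$, or picks out an identity cell. The only non-invertible split epimorphisms among these are the maps $C_{1_\psi}\to C_\psi$ with $\dim\psi=n-1$. This gives (1). Assertions (2) and (3) follow because every opetope of positive dimension has a target. ∎

**Proposition 5.2.2.** *Let $\Phi:\mathrm{Alg}_{k,m}\to\mathrm{Alg}_{l,n}$ be étale, with $k,l\geq1$. Then $k=l$ and $m\leq n$. If $k\geq2$, then $\Phi$ is uniquely isomorphic to $\Phi_{\varepsilon,\phi}$ for a unique pair $(\varepsilon,\phi)$.*

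*Proof.* The properties in Lemma 5.2.1 depend only on the slice over $C_\omega$, so $\Phi$ preserves and reflects them. Applying (3) to an atom of dimension $m-1$ gives $k=l$. It also follows that $\Phi$ shifts the dimension of every atom by $n-m$.

The morphisms between atoms whose domain is not of top dimension all come from $\mathbb O$. So $\Phi$ restricts to a functor $F:\mathbb O_{m-k,m}\to\mathbb O_{n-k,n}$. The cells of an algebra are the atoms over it. Hence $\Phi X$ has the same cells as $X$, naturally in $X$, with shapes and faces changed by $F$.

For any algebra $Y$, truncation identifies the algebras over $\tau Y$ with those algebras over $Y$ that have the same cells as $Y$ below the two top dimensions. The functor $\Phi$ preserves and reflects this condition. So
$$\tau\Phi\iota:\mathrm{Alg}_{1,m}\longrightarrow\mathrm{Alg}_{1,n}$$
is étale, and Proposition 5.1.1 gives $m\leq n$.

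Suppose that $k\geq2$. Then $\tau\Phi\iota$ is composition with $\sigma^{m-1}_{\varepsilon,\phi}$, for a unique pair $(\varepsilon,\phi)$. Comparing on atoms shows that $F$ agrees with $F_{\varepsilon,\phi}$ on $\mathbb O_{m-1,m}$. The morphism $X\to\iota\tau X$ is bijective in these two dimensions, so the composition law of $\Phi X$ is that of $X$.

It remains to compare $F$ and $F_{\varepsilon,\phi}$ in lower dimensions. Suppose that they agree on $\mathbb O_{j,m}$, where $m-k<j<m$. Let $a$ be a port of $\chi\in\mathbb O_j$, and put $\omega=\mathsf Y_\chi^a\in\mathbb O_{j+1}$. The port $a$ names the edge shared by the two nodes of $\omega$, and this is a relation of $\mathbb O$. So $Fa$ names an edge shared by the two nodes of $F\omega=F_{\varepsilon,\phi}\,\omega$. Only one port of $F\chi$ does so, and hence $Fa=F_{\varepsilon,\phi}\,a$. Every $(j-1)$-opetope is the colour of some port, so the two functors agree on $\mathbb O_{j-1,m}$.

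By downward induction, $F$ is the restriction of $F_{\varepsilon,\phi}$, and so $\Phi\cong\Phi_{\varepsilon,\phi}$. A natural automorphism of $\Phi$ is the identity on atoms. It therefore fixes every cell, and is the identity. ∎

### 5.3. The hierarchy theorem

**Proposition 5.3.1.** *If $\mathrm{Alg}_{0,m}\simeq\mathrm{Alg}_{0,n}$ with $m,n\geq1$, then $m=n$.*

*Proof.* An equivalence preserves free algebras and linear terms, so it induces an isomorphism $\mathfrak Z^m\cong\mathfrak Z^n$. The details are in Appendix A. ∎

**Theorem 5.3.2 (Hierarchy).** *The three assertions of Theorem C hold.*

*Proof.* Assertions (2) and (3) are Propositions 5.1.1 and 5.2.2. When $m=n$, the two étale functors are the identity and an involution, so the group of autoequivalences is $\mathbb Z/2$.

For (1), note that an equivalence and its inverse are both étale. So the categories with $k\geq1$ are pairwise inequivalent by (2). Those with $k=0$ and $n\geq1$ are pairwise inequivalent by Proposition 5.3.1.

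In the first family the initial algebra is empty, so every morphism into it is invertible. In the second family this is false, because $\mathfrak Z^n$ has nullary operations. Finally, $\mathrm{Alg}_{0,0}=\mathrm{Set}$ has an empty initial object and only one atom, while every category of the first family has at least two. ∎

## Appendix A. The uncoloured case

*Proof of Proposition 5.3.1.* Let $n\geq1$, and let $W$ be a finite set of coloured variables. An element of the free $\mathfrak Z^n$-algebra on $W$ is a *term* $(g,\beta)$. Here $g$ is an operation, and $\beta$ is a colour-preserving map from the inputs of $g$ to $W$. The *degree* of the term is the arity of $g$. Let $C_\omega$ be the free algebra on one variable of colour $\omega$.

*The atoms are the $C_\omega$.* The unary operations of $\mathfrak Z^n$ are identities, so the variable is the only term of degree one in $C_\omega$. The other terms form a proper subalgebra. A morphism into $C_\omega$ that does not factor through this subalgebra has a section, so $C_\omega$ is an atom.

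Conversely, every atom is a retract of some $C_\omega$. An idempotent of $C_\omega$ has a degree $d$ with $d^2=d$. If $d=1$, it is the identity. If $d=0$, the retract is the initial algebra, which is covered by the empty family and so is not an atom. Degrees also show that the $C_\omega$ are pairwise non-isomorphic and have no non-trivial automorphisms.

Terms are morphisms from an atom to a finite coproduct of atoms. An equivalence $\mathrm{Alg}_{0,m}\simeq\mathrm{Alg}_{0,n}$ therefore induces bijections on colours and on terms. These are compatible with substitution, and with *renaming* along any colour-preserving map of variables.

*Linear terms are preserved.* Call $t=(g,\beta)$ *linear* if $\beta$ is bijective. We claim that $t$ is linear if and only if both of the following hold:

1. whenever $t$ is a renaming of $t'$, the term $t'$ is a renaming of $t$;
2. $t$ is not a renaming of a term on a set of variables smaller than $W$.

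Suppose that $t$ is linear, and that it is the renaming of $(g,\beta')$ along $\rho$. Then $\rho\beta'=\beta$, so $\rho$ is surjective, and $(g,\beta')$ is the renaming of $t$ along $\beta'\beta^{-1}$. This gives both conditions. Conversely, $t$ is always a renaming of $(g,\mathrm{id})$. Condition (1) then forces $\beta$ to be injective, and condition (2) forces it to be bijective.

So the equivalence preserves and reflects linear terms. The linear terms, with substitution, form the operad $\mathfrak Z^n$. Hence $\mathfrak Z^m\cong\mathfrak Z^n$, and $m=n$ by Theorem 3.3.2. ∎
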